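\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\A}{\mathsf A}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Err}{\mathcal E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\brk}{\overline{\operatorname{rk}}}
\newcommand{\bM}{\overline M}

\title[The Miyaoka--Yau inequality for large matroids]{The Miyaoka--Yau inequality for large matroids and for arrangements in large characteristic}
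\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Miyaoka--Yau inequality fails for general varieties in positive characteristic. For line arrangements, however, it holds over every field, for a combinatorial reason.

Let \(M\) be a matroid of rank \(d+1\), and let \(K\) and \(c_2\) be the first two Chern classes of the dual of its logarithmic tangent class. We prove the canonically polarized inequality
\[
   d\,K^d\le 2(d+1)\,c_2K^{d-2}
\]
for every matroid, realizable or not, that cannot be covered by a bounded number of flats of total dimension less than \(d\). Among these matroids, equality characterizes finite projective geometries. We then show that each rank contains at most finitely many minimal counterexamples.

As a consequence, the inequality holds for all hyperplane arrangements in \(\PP^d\) once the characteristic exceeds a bound depending only on \(d\). No lifting modulo \(p^2\) is assumed. Whether it holds for every matroid is left open.
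\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Miyaoka--Yau inequality is the basic restriction on the Chern numbers of a complex variety with positive canonical class. Let \(X\) be a smooth complex projective variety of dimension \(d\ge2\), and let \(D\) be a simple normal crossing divisor such that \(K_X+D\) is nef, big, and ample modulo \(D\). Then
\begin{equation}\label{eq:TY}
   d\,(K_X+D)^d\le 2(d+1)\,c_2\bigl(\Omega^1_X(\log D)\bigr)(K_X+D)^{d-2},
\end{equation}
and equality forces \(X\setminus D\) to be an unramified quotient of the unit ball \cite{Yau,TY}. The inequality fails for surfaces in arbitrarily large positive characteristic \cite{Easton}. Langer has proved versions of it for pairs that lift modulo \(p^2\) \cite{Langer16,Langer22}.

For the wonderful model of a hyperplane arrangement, both sides of \eqref{eq:TY} depend only on the matroid. Cheng \cite{Cheng} attached a tangent class \(T_{M,\G}\) and a logarithmic tangent class \(T^{\log}_{M,\G}\) to every loopless matroid \(M\) with a building set \(\G\), so the question makes sense without a realization. If \(M\) has rank \(r=d+1\ge3\), put \(K:=-c_1(T^{\log}_{M,\G})\) and
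\[
   \Delta(M):=\int_{M,\G}\Bigl(2(d+1)\,c_2(T^{\log}_{M,\G})-d\,K^2\Bigr)K^{d-2}.
\]
This integer does not depend on \(\G\). The \emph{Miyaoka--Yau inequality for \(M\)} is the statement \(\Delta(M)\ge0\).

Cheng proved an inequality of the same shape for \(T_{M,\G}\), polarized by the hyperplane class. There the difference of the two sides is a multiple of the number of rank two flats in \(\G\). The weighted inequality of de Borbon and Panov for complex arrangements \cite{dBP} also involves only flats of rank at most two. The number \(\Delta(M)\), in contrast, involves chains of flats of all ranks. Write \(W_k\) for the number of flats of rank \(k\). In rank three one has \(\Delta(M)=2(W_2-W_1)\), so the inequality is the de Bruijn--Erd\H os theorem \cite{dBE}, and the connected equality cases are the finite projective planes. This is shown in \cite{EFU} for line arrangements and in \cite{Mannino} for matroids. We know of no published result in higher rank, apart from those that come from characteristic zero or from a lifting.

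Our first theorem treats all matroids that are large in every direction. The \emph{dimension} of a nonempty set \(S\) is \(\dim S:=\rk(S)-1\). We call \(M\) \emph{\(n\)-degenerate} if its ground set is a union of at most \(n\) nonempty flats whose dimensions sum to less than \(d\). This is a variant of the essential dimension used by Lund \cite{Lund} and Do \cite{Do} for real point sets.

\begin{mainthm}[Theorem~\ref{thm:nondegenerate}]\label{main:A}
For every \(d\ge2\) there are \(n_d\) and \(\gamma_d>0\) with the following property. If \(M\) is a simple matroid of rank \(d+1\) that is not \(n_d\)-degenerate, then
\[
   \Delta(M)\ge\gamma_d\,(W_d-W_1)\ge0,
\]
and \(\Delta(M)=0\) if and only if \(M\) is a finite projective geometry.
\end{mainthm}

Thus projective geometries take the place of ball quotients. This agrees with Hirzebruch proportionality for varieties uniformized by Drinfeld's \(p\)-adic half-space \cite{Kurihara}, whose special fibers are built from the wonderful models of these geometries.

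One has \(\Delta=0\) for all projective geometries and all disconnected matroids. We call a simple connected matroid of rank at least three \emph{exceptional} if \(\Delta\le0\) and it is not a projective geometry. An exceptional matroid is \emph{minimal} if \(\Delta\ge0\) for every matroid of rank at least three obtained from it by one or more principal truncations. Any counterexample to the inequality leads to a minimal exceptional matroid by truncation and simplification.

\begin{mainthm}[Theorem~\ref{thm:finite}]\label{main:B}
There are at most finitely many minimal exceptional matroids of each rank.
\end{mainthm}

No exceptional matroid is realizable over \(\mathbb C\), so each one is realizable in only finitely many characteristics. This gives the main geometric consequence.

\begin{maincor}[Corollary~\ref{cor:charp}]\label{main:C}
For every \(d\ge2\) there is \(p_d\) such that \eqref{eq:TY} holds for the wonderful model of every essential hyperplane arrangement in \(\PP^d\), over every field of characteristic \(p>p_d\). Equality holds if and only if the arrangement is decomposable, or is projectively equivalent to the arrangement of all \(\mathbb F_q\)-rational hyperplanes for a power \(q\) of \(p\).
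\end{maincor}

The bound \(p_d\) does not depend on the number of hyperplanes. The corollary is therefore not a formal consequence of the complex case, and its indecomposable equality cases do not exist over \(\mathbb C\).

We expect that there are no exceptional matroids, but we do not prove this. Our arguments use subsequences and give no explicit values for \(n_d\) or \(p_d\).

The proof has three ingredients. First, we write \(\Delta\), up to a constant, as \(Rv-vP\) in the convolution algebra of matroid invariants. Here \(v\) is the logarithmic canonical volume, and we prove that \(R\ge0\) for every matroid. Second, we construct a coupling of two uniformly random complete flags that exchanges a lower interval with an upper interval. It compares \(Rv\) with \(vP\), with errors that are small relative to the failure of modularity. Third, we show that a degenerate matroid is asymptotically a product of nondegenerate pieces and a fiber of bounded size. For such products the inequality is strict.

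\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:volume} expresses \(\Delta\) in terms of volumes, and Section~\ref{sec:flags} studies random flags. Theorem~\ref{main:A} is proved in Section~\ref{sec:MY}. Section~\ref{sec:fibers} treats degenerate matroids and proves Theorem~\ref{main:B} and Corollary~\ref{main:C}.

\section{Preliminaries}\label{sec:prelim}

All matroids are nonempty and loopless. The matroid \(M\) has ground set \(E\) and rank \(r=d+1\). A flat is \emph{proper} if it is neither \(\emptyset\) nor \(E\), and sums over flats run over proper flats. Points, lines and hyperplanes are flats of rank \(1\), \(2\) and \(d\). Our invariants depend only on the lattice of flats, and we abbreviate \(f(M|S)\) to \(f(S)\). Unless stated otherwise, \(c\) and \(C\) are positive constants depending only on the rank, and they may change from line to line.

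\subsection{Chow rings and positivity}\label{subsec:chow}

Let \(\A(M)\) be the Chow ring of the maximal building set, with real coefficients, generators \(x_F\) indexed by the proper flats, and degree map \(\int_M\). For any \(e\in E\), set
\[
   \alpha:=\sum_{F\ni e}x_F,\qquad \beta:=\sum_{F\not\ni e}x_F .
\]
Then \(\int_M\alpha^d=1\), and \(\int_M\beta^d=\mu(M)\) is the absolute value of the M\"obius invariant \cite{AHK}.

For each proper flat \(F\) there is a ring homomorphism
\[
   \varphi_F:\A(M)\to\A(M|F)\otimes\A(M/F),
   \qquad
   \int_Mx_F\,\xi=\Bigl(\int_{M|F}\otimes\int_{M/F}\Bigr)\varphi_F(\xi).
\]
It sends \(x_G\) to the corresponding generator of the first factor if \(G\subsetneq F\), to that of the second factor if \(G\supsetneq F\), and to zero if \(G\) and \(F\) are incomparable. Moreover \cite[Section~2]{BHMPW},
\begin{equation}\label{eq:restriction}
   \varphi_F(\alpha)=1\otimes\alpha,\qquad
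   \varphi_F(\beta)=\beta\otimes1,\qquad
   \varphi_F(x_F)=-\alpha\otimes1-1\otimes\beta .
\end{equation}

We write \(\xi\le\xi'\) if \(\xi'-\xi\) is a nonnegative combination of squarefree monomials. We call a class \emph{nef} if it equals \(\sum_Ff(F)x_F-f(E)\alpha\) for a submodular function \(f\) on \(2^E\) with \(f(\emptyset)=0\). Examples are \(\alpha\), \(\beta\), and, for nonempty \(S\subseteq E\),
\[
   \alpha_S:=\alpha-\sum_{F\supseteq S}x_F,
   \qquad
   K_S:=\sum_F\rk(F\cap S)\,x_F-\rk(S)\,\alpha .
\]
We use two facts from \cite{AHK}. A product of nef classes and a squarefree monomial has nonnegative degree. If \(\omega\) is a product of \(d-2\) nef classes, then the form \(\int_M\xi\xi'\omega\) on \(\A^1(M)\) has at most one positive eigenvalue.

Finally, \(x_G\mapsto\sum_{F\cap S=G}x_F\) defines a ring homomorphism \(\A(M|S)\to\A(M)\). It preserves \(\le\), and it sends the classes \(\alpha\) and \(K_S\) of \(M|S\) to \(\alpha_S\) and \(K_S\).

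\subsection{Principal truncations}\label{subsec:truncation}

If \(\rk(S)\ge2\), the \emph{principal truncation} of \(M\) at \(S\) is the matroid on \(E\) with rank function \(A\mapsto\min(\rk(A),\rk(A\cup S)-1)\). It is obtained by projecting from a general point in the span of \(S\), so it preserves realizability over an algebraically closed field.

Let \(\bM\) be obtained by truncating successively at \(S_1,\ldots,S_k\), and put \(S_J:=\bigcup_{j\in J}S_j\). By induction, \(\bM\) has rank function
\begin{equation}\label{eq:trunc-rank}
   \brk(A)=\min_{J\subseteq[k]}\bigl(\rk(A\cup S_J)-|J|\bigr),
\end{equation}
and the truncations are defined exactly when \(\dim S_J\ge|J|\) for all nonempty \(J\). If \(J\) attains the minimum, then \(S_J\) lies in the closure of \(A\) in \(\bM\). It follows that every flat \(F\) of \(\bM\), which is also a flat of \(M\), satisfies
\begin{equation}\label{eq:trunc-flat}
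   \brk(F)=\rk(F)-\#\{j:S_j\subseteq F\}.
\end{equation}
Let \(\xi\mapsto\bar\xi\) be the homomorphism \(\A(M)\to\A(\bM)\) that keeps \(x_F\) if \(F\) is a flat of \(\bM\) and kills it otherwise. By \cite[Section~3.2]{BES},
\begin{equation}\label{eq:trunc-degree}
   \int_M\alpha_{S_1}\cdots\alpha_{S_k}\,\xi=\int_{\bM}\bar\xi .
\end{equation}

\subsection{Flags and M\"obius invariants}\label{subsec:mobius}

For matroid invariants \(f\) and \(g\), define
\[
   (fg)(M):=\sum_Ff(M|F)\,g(M/F),\qquad f'(M):=\rk(M)f(M).
\]
This product is associative; for flag numbers it is Kalai's convolution \cite{Kalai}. Let \(f_k\) be the part of \(f\) supported in rank \(k\), and let \(\mathsf S_k\) be the indicator function of rank \(k\). A \emph{word} \(\mathsf S_{k_1}\cdots\mathsf S_{k_m}\) counts the chains of flats whose successive rank differences are \(k_1,\ldots,k_m\). By Hall's theorem, \(\mu_k\) is a linear combination of words.

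A \emph{flag} is a maximal chain \(\F=(F_0\subset\cdots\subset F_r)\) of flats. Let \(\Phi_j(M)\) be the number of initial segments \(F_0\subset\cdots\subset F_j\) of flags. It is nondecreasing in \(j\). Set
\[
   \Phi(M):=\Phi_d(M),\qquad\Psi(M):=\Phi_{d-1}(M),
\]
with \(\Psi(M):=0\) in rank one. Every word is bounded by \(\Phi\), and every word whose last letter is not \(\mathsf S_1\) is bounded by \(\Psi\).

We recall some standard properties of \(\mu\); see \cite{Bjorner}. Weisner's formula says that
\begin{equation}\label{eq:Weisner}
   \mu(M)=\sum_{H\not\ni e}\mu(H),
\end{equation}
where \(H\) runs over hyperplanes. Adding a coloop does not change \(\mu\). If \(M\) is simple and \(e\) is not a coloop, then \(\mu(M)=\mu(M\setminus e)+\mu(M/e)\). For any order on \(E\), the number \(\mu(M)\) counts the nbc bases, that is, the bases containing no broken circuit. These are the sets \(\{\min(F_i\setminus F_{i-1}):1\le i\le r\}\) attached to flags, so
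\begin{equation}\label{eq:mu-Phi}
   \mu(M)\le\Phi(M)\le r!\,\mu(M).
\end{equation}

\begin{lemma}[Deleting points]\label{lem:deleting}
Let \(N\) be simple of rank \(k\ge2\), and suppose that \(N\setminus Z\) also has rank \(k\). Then
\[
   \frac1{k!}\sum_{z\in Z}\mu(N/z)\le\mu(N)-\mu(N\setminus Z)\le\sum_{z\in Z}\mu(N/z).
\]
\end{lemma}

\begin{proof}
Order the ground set so that \(Z\) comes last. The middle term then counts the nbc bases meeting \(Z\). Each flag with \(F_1\subseteq Z\) gives such a basis, and each basis comes from at most \(k!\) flags. This proves the first inequality. In particular, \(\mu\) does not increase on passing to a spanning restriction. Deleting the elements of \(Z\) one at a time now gives the second inequality.
\end{proof}

\section{The logarithmic canonical volume}\label{sec:volume}

\subsection{A commutator formula}

By \cite[Proposition~3.9]{Cheng}, the class \(T^{\log}_{M,\G}\) is compatible with pullback under enlargements of \(\G\). We may therefore work in \(\A(M)\). By \cite[Proposition~3.5]{Cheng}, the class \((T^{\log})^\vee+[\mathcal O]\) is then a sum of line bundles with first Chern classes
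\[
   \lambda_k:=-\alpha+\sum_{\rk(F)\ge k}x_F\qquad(1\le k\le r).
\]
Consequently
\begin{equation}\label{eq:K}
   K=\sum_k\lambda_k=K_E=\sum_F\rk(F)x_F-r\alpha=r\beta-\sum_F(r-\rk(F))x_F .
\end{equation}
By \eqref{eq:restriction}, \(\varphi_F\) sends the first \(\rk(F)\) classes \(\lambda_k\) to those of \(M|F\), and the others to those of \(M/F\). In particular \(\varphi_F(K)=K\otimes1+1\otimes K\).

Define
\[
   v(M):=\int_Me^K,\qquad a(M):=\int_M\alpha e^K,\qquad b(M):=\int_M\beta e^K .
\]
These numbers are nonnegative, since \(K\) is nef. For a proper flat \(F\), put
\[
   v_F:=\int_Mx_Fe^K=v(M|F)\,v(M/F).
\]
Finally, on matroids of rank \(r\), set
\begin{equation}\label{eq:PRY}
   P:=ra,\qquad R:=rb-2(r-1)v,\qquad Y:=R-P .
\end{equation}
Direct calculation gives \(P_1=R_1=0\) and \(P_2=R_2=2\mathsf S_2\).

\begin{proposition}[Commutator formula]\label{prop:commutator}
We have
\[
   Y=vv'-v'v=Rv-vP .
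\]
If \(d\ge2\), then \(\Delta(M)=(d-2)!\,Y(M)\).
\end{proposition}

\begin{proof}
Pair the last two expressions in \eqref{eq:K} with \(e^K\). Since \(\int_MKe^K=(r-1)v(M)\), we obtain
\begin{equation}\label{eq:PR}
   P=v'v-v'+v,\qquad R=vv'-v'+v .
\end{equation}
Both formulas for \(Y\) follow by substitution.

Next, \(2(d+1)c_2-dK^2=K^2-r\sum_k\lambda_k^2\). Summation by parts gives
\[
   K^2-r\sum_k\lambda_k^2
   =\sum_{k=1}^{d}\ \sum_{\rk(F)=k}x_F\bigl(kK-r(\lambda_1+\cdots+\lambda_k)\bigr).
\]
Under \(\varphi_F\), the factor in parentheses becomes \(k(1\otimes K)-(r-k)(K\otimes1)\). After pairing with \(e^K\), the flat \(F\) therefore contributes
\[
   \bigl(k(r-k-1)-(r-k)(k-1)\bigr)v_F=(r-2k)v_F .
\]
Hence \(\Delta(M)/(d-2)!=\sum_F(r-2\rk(F))v_F=(vv'-v'v)(M)\).
\end{proof}

For a basis \(B\) of \(M\), put \(h_F:=\rk(F)-|B\cap F|\ge0\). Then
\begin{equation}\label{eq:recursion}
   K=\sum_Fh_Fx_F,\qquad (r-1)\,v(M)=\sum_Fh_Fv_F .
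\end{equation}

\begin{lemma}[Connectedness]\label{lem:connected}
If \(M\) is connected, then \(v(M)\ge1/d!\). Otherwise \(v(M)=Y(M)=0\).
\end{lemma}

\begin{proof}
If \(M\) is connected, then each proper flat has \(h_F>0\) for some basis. Averaging over bases gives \(K\ge\epsilon\alpha\) for some \(\epsilon>0\). Hence the integer \(\int_MK^d\) is positive.

Let \(M\) be disconnected. By induction, \(v_F=0\) unless both \(M|F\) and \(M/F\) are connected. In that case \(M\) has exactly two components and \(F\) is one of them, so \(h_F=0\). Thus \(v(M)=0\). The contributions of the two components to \(\sum_F(r-2\rk(F))v_F\) cancel.
\end{proof}

\subsection{An inequality for all matroids}

\begin{proposition}[Positivity of \(R\)]\label{prop:R}
Every matroid satisfies \(R(M)\ge0\). Equivalently, for \(d\ge2\),
\[
   \Delta(M)\ge-\frac{d+1}{d-1}\int_M\alpha K^{d-1}.
\]
\end{proposition}

\begin{proof}
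We argue by induction on \(r\), the case \(r=1\) being clear. By \eqref{eq:restriction}, \eqref{eq:recursion} and the induction hypothesis,
\[
\begin{aligned}
   (r-2)\,b(M)
   &=\sum_Fh_F\,b(M|F)\,v(M/F)\\
   &\ge\sum_F2h_F\Bigl(1-\frac1{\rk(F)}\Bigr)v_F
   =2(r-1)v(M)-2\sum_F\frac{h_F}{\rk(F)}\,v_F .
\end{aligned}
\]
We have \(h_F/\rk(F)\le1-|B\cap F|/r\) and \(\sum_F(1-|B\cap F|/r)x_F=\beta\). So the last sum is at most \(b(M)\), and \(rb(M)\ge2(r-1)v(M)\).
\end{proof}

\begin{lemma}[Expansion in words]\label{lem:words}
The invariant \(v_k\) has an expansion in words in which \(\mathsf S_1^k\) has positive coefficient. For \(k\ge2\), the invariant \(P_k\) has an expansion in words not ending in \(\mathsf S_1\), in which \(\mathsf S_1^{k-2}\mathsf S_2\) has positive coefficient. Moreover,
\begin{equation}\label{eq:v-bounds}
   \frac{\Phi(M)}{d!}-C\Psi(M)\le v(M)\le C\Phi(M).
\end{equation}
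\end{lemma}

\begin{proof}
Put \(a^{(j)}(M):=\int_M\alpha^je^K\). Then \(a^{(k-1)}_k=\mathsf S_k\), and \(a^{(j)}_k=0\) for \(j\ge k\). Pairing \eqref{eq:K} with \(\alpha^je^K\) gives
\[
   (k-1-j)\,a^{(j)}_k=\sum_{i=1}^{k-1}i\,v_i\,a^{(j)}_{k-i}-k\,a^{(j+1)}_k .
\]
Use increasing induction on \(k\) and decreasing induction on \(j\). We obtain an expansion of \(a^{(j)}_k\) in which every last letter \(\mathsf S_i\) has \(i\ge j+1\), and in which \(\mathsf S_1^{k-j-1}\mathsf S_{j+1}\) has positive coefficient. The cases \(j=0,1\) give the first two statements and the upper bound.

By \eqref{eq:PR}, \(d\,v(M)\ge\sum_pv(M/p)-C\Psi(M)\), where \(p\) runs over the points. The lower bound follows by induction.
\end{proof}

\section{Random flags}\label{sec:flags}

Let \(\F\) be a uniformly random flag of \(M\). For \(i<j\), put \(M_{ij}:=(M|F_j)/F_i\) and
\[
   s_{ij}:=\frac1{\Phi(M_{ij})},\qquad t_i:=s_{i-1,i+1},\qquad\tau_i(M):=\Ex\,t_i .
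\]
Thus \(1/t_i\ge2\) is the number of flats strictly between \(F_{i-1}\) and \(F_{i+1}\), and \(\tau_d=\Psi/\Phi\). The variable \(s_{ij}\) does not increase when the interval \([i,j]\) is enlarged. For \(0=i_0<\cdots<i_m=r\),
\begin{equation}\label{eq:word-expectation}
   (\mathsf S_{i_1-i_0}\cdots\mathsf S_{i_m-i_{m-1}})(M)
   =\Phi(M)\,\Ex\bigl[s_{i_0i_1}\cdots s_{i_{m-1}i_m}\bigr].
\end{equation}
We call \(\delta(M):=\tau_1(M)-\tau_d(M)\) the \emph{defect} of \(M\). It vanishes for projective geometries.

\subsection{Exchanging two intervals}

\begin{lemma}[Exchange coupling]\label{lem:exchange}
Let \(1\le k\le d\). There is a pair \((\F,\F')\) of uniformly random flags such that
\[
   F'_{r-k+i}=F_i\vee F'_{r-k}\quad(0\le i\le k),
   \qquad
   F_{k+j}=F_k\vee F'_j\quad(0\le j\le r-k).
\]
\end{lemma}

\begin{proof}
To \emph{resample at \(i\)} means to replace the flat of rank \(i\) by a different flat between its two neighbors, chosen uniformly. This Markov kernel is symmetric, so it preserves the uniform distribution.

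Resample at \(k,k-1,\ldots,1\) in turn, obtaining \(F_k^*,\ldots,F_1^*\), and put \(F^*_{k+1}:=F_{k+1}\). If \(F^*_{i+1}\not\subseteq F_k\), then \(F^*_{i+1}\cap F_k=F_i\), and therefore \(F^*_i\not\subseteq F_k\). By descending induction, \(F_1^*\not\subseteq F_k\). It follows that \(F^*_{i+1}=F_i\vee F_1^*\) for \(0\le i\le k\). Set \(F'_1:=F_1^*\) and repeat the procedure in \(M/F'_1\). After \(r-k\) rounds we reach the required flag \(\F'\).
\end{proof}

The flats \(F_k\) and \(F'_{r-k}\) have join \(E\) and ranks adding to \(r\). Hence joining with either of them embeds the interval below the other into the interval above itself. Define
\[
   s'_{ij}:=
   \begin{cases}
      s_{i+r-k,\,j+r-k}(\F'), & j\le k,\\
      s_{i-k,\,j-k}(\F'), & i\ge k .
   \end{cases}
\]
Then \(s'_{ij}\le s_{ij}\) in the first case, and \(s'_{ij}\ge s_{ij}\) in the second. Applying this to the minors \(M_{ij}\) of rank three gives
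\begin{equation}\label{eq:tau-monotone}
   \tau_1\ge\cdots\ge\tau_d,
   \qquad
   \Ex\,\delta(M_{ij})=\tau_{i+1}-\tau_{j-1}\le\delta(M)\quad(j-i\ge2).
\end{equation}

A \emph{panel} is a flag with one proper flat omitted. The number of panels of \(M\) is \(\Pi(M)=\Phi(M)(\tau_1+\cdots+\tau_d)\).

\begin{lemma}[Points and hyperplanes]\label{lem:resistance}
If \(r\ge3\), then \(0\le W_d-W_1\le\Phi(M)\delta(M)\).
\end{lemma}

\begin{proof}
Use the coupling with \(k=d\). We have \(W_d-W_1=\Phi(M)\,\Ex(s_{0d}-s'_{0d})\ge0\).

For a matroid \(N\) of rank \(d\), let \(\Gamma(N)\) be the bipartite incidence graph of flags and panels. It is connected, because geometric lattices are shellable \cite{Bjorner}. Give each edge unit resistance, and let \(\rho_N(\F)\) be the sum of the effective resistances of the edges at the flag \(\F\). We use two facts about electrical networks \cite{LP}. By Foster's theorem, the effective resistances of all edges of a connected graph sum to the number of vertices minus one. Thus
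\[
   \sum_\F\rho_N(\F)=\Phi(N)+\Pi(N)-1 .
\]
By Rayleigh's principle, effective resistances do not increase when a graph is enlarged.

The coupling embeds \(\Gamma(M|F_d)\) in \(\Gamma(M/F'_1)\) and matches the flags induced by \(\F\) and \(\F'\). Comparing \(\rho\) at these flags and taking expectations gives
\[
   \sum_H\bigl(\Phi(H)+\Pi(H)-1\bigr)\ge\sum_p\bigl(\Phi(M/p)+\Pi(M/p)-1\bigr),
\]
where \(H\) runs over hyperplanes and \(p\) over points. The terms \(\Phi\) cancel, and \(\sum_H\Pi(H)-\sum_p\Pi(M/p)=\Phi(M)\delta(M)\).
\end{proof}

Applying the lemma to \(M_{i,j+1}\) gives \(0\le\Ex s_{ij}-\Ex s_{i+1,j+1}\le\delta(M)\). In the exchange coupling, \(s_{ij}-s'_{ij}\) has constant sign. Therefore
\begin{equation}\label{eq:L1}
   \Ex\,|s_{ij}-s'_{ij}|\le r\,\delta(M).
\end{equation}
If \(f\) and \(g\) are fixed linear combinations of words, then \eqref{eq:word-expectation} and \eqref{eq:L1} give
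\begin{equation}\label{eq:commutator-bound}
   |(fg-gf)(M)|\le C\,\Phi(M)\,\delta(M).
\end{equation}
In particular, \(\Delta(M)=0\) for every projective geometry.

\subsection{Matroids with few short lines}

Let \(Q=Q(M)\) be the least number of hyperplanes containing a flat of rank \(r-2\). Every flag satisfies \(t_d\le1/Q\). We write \(x_+:=\max(x,0)\).

\begin{lemma}[Regularity]\label{lem:regularity}
Suppose that \(r\ge3\) and \(\tau_1(M)\le1/(4d)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have \(1/Q\le2\tau_1(M)\).
\item If some line has at least \(2Q\) points, then \(\tau_1(M)\le5\delta(M)\).
\item We have \(\Ex(t_i-1/Q)_+\le\delta(M)\) for every \(i\).
\item If \(\theta\ge4\tau_1(M)\) and \(j-i\ge2\), then \(\Prob(\tau_1(M_{ij})>\theta)\le2\delta(M)/\theta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a flat \(X\) of rank \(r-k\). If \(F_k\vee X\ne E\), then for some \(i\),
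\[
   F_{i-1}\vee X=F_i\vee X\ne F_{i+1}\vee X .
\]
This forces \(F_i=F_{i+1}\cap(F_{i-1}\vee X)\), so it has probability at most \(\tau_i\). Hence \(F_k\vee X=E\) with probability at least \(1-d\tau_1\ge3/4\).

Take \(X\) of rank \(r-2\), contained in exactly \(Q\) hyperplanes. If \(F_2\vee X=E\), then \(F_2\) has at most \(Q\) points. So \(\Prob(t_1\ge1/Q)\ge3/4\), which proves (i).

Next take \(X\) to be a line with at least \(2Q\) points. In the same way, \(\Prob(t_d\le1/(2Q))\ge3/4\). In the coupling with \(k=2\), the nonnegative variable \(t_1(\F)-t_d(\F')\) is then at least \(1/(2Q)\) with probability at least \(1/2\). So \(\delta\ge1/(4Q)\), and \(\tau_1\le\delta+1/Q\le5\delta\). This proves (ii).

Part (iii) is clear for \(i=d\). For \(i<d\), the coupling with \(k=i+1\) gives \((t_i-1/Q)_+\le t_i(\F)-t_d(\F')\), and we take expectations.

Finally, \(\tau_1(M_{ij})=\Ex[t_{i+1}\mid F_i,F_j]\) and \(1/Q\le\theta/2\). Thus (iv) follows from (iii) and Markov's inequality.
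\end{proof}

\subsection{Intervals of rank at least three}

The estimate \eqref{eq:L1} is not strong enough for our purpose. We now improve it by a small factor for large intervals of rank at least three.

\begin{lemma}[Double counting]\label{lem:double-counting}
Let \(M\) be simple of rank at least four, with \(\tau_1(M)\le1/(4d)\). For a hyperplane \(H\), put \(m(H):=\mu(M)-|E\setminus H|\,\mu(H)\). Then \(m(H)\ge0\), and
\[
   \sum_H\frac{m(H)}{\mu(M)}\,\Pi(H)\le C\,\Phi(M)\,\delta(M).
\]
\end{lemma}

\begin{proof}
Set
\[
   u(H):=\sum_{z\notin H}\mu(M/z)-\mu(M),
   \qquad
   \Lambda(H):=\sum_{\ell\cap H=\emptyset}\mu(M/\ell),
\]
where \(\ell\) runs over lines. Let \(L\) be the largest number of points on a line.

List \(E\setminus H\) as \(z_1,z_2,\ldots\), and let \(N_j\) be the contraction of \(M|(H\cup\{z_1,\ldots,z_j\})\) by \(z_j\). Deletion and contraction give \(\mu(M)=\sum_j\mu(N_j)\). Hence
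\[
   m(H)=\sum_j\bigl(\mu(N_j)-\mu(H)\bigr),
   \qquad
   u(H)=\sum_j\bigl(\mu(M/z_j)-\mu(N_j)\bigr).
\]
After simplification, \(M|H\subseteq N_j\subseteq M/z_j\) are spanning restrictions. The points of \(M/z_j\) outside \(M|H\) are the lines through \(z_j\) that miss \(H\). Such a line is absent from \(N_j\) exactly when \(z_j\) is its first element. Lemma~\ref{lem:deleting} therefore gives
\begin{equation}\label{eq:m-u}
   0\le m(H)\le L\,\Lambda(H),\qquad \Lambda(H)\le d!\,u(H).
\end{equation}
On the other hand, by \eqref{eq:Weisner} and \eqref{eq:commutator-bound},
\begin{equation}\label{eq:u-sum}
   \sum_H\frac{\mu(H)\,u(H)}{\mu(M)}
   =\sum_z\mu(M/z)-\sum_H\mu(H)
   =(\mathsf S_1\mu_d-\mu_d\mathsf S_1)(M)
   \le C\,\Phi(M)\delta(M).
\end{equation}

Suppose that \(L\ge2Q\). Then \(\sum_H\Pi(H)\le d\tau_1\Phi(M)\le5d\,\Phi(M)\delta(M)\) by Lemma~\ref{lem:regularity}(ii). This suffices, because \(m(H)\le\mu(M)\).

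Suppose now that \(L<2Q\). If \(Q\,\Pi(H)\ge2d\,\Phi(H)\), then
\[
   \frac{\Pi(H)}2\le\Pi(H)-\frac{d\,\Phi(H)}Q
   \le\sum_{\F:\,F_d=H}\ \sum_{i=1}^{d-1}(t_i-1/Q)_+ .
\]
By Lemma~\ref{lem:regularity}(iii), these hyperplanes contribute at most \(2d\,\Phi(M)\delta(M)\). For the other hyperplanes, \eqref{eq:m-u} and \eqref{eq:mu-Phi} give \(m(H)\Pi(H)\le C\mu(H)u(H)\). Since \(u\ge0\), their contribution is bounded by \eqref{eq:u-sum}.
\end{proof}

\begin{proposition}[Improved comparison]\label{prop:improved}
Suppose that \(\tau_1(M)\le1/(16r)\). For \(k\ge3\), \(0\le i\le r-k\) and \(0<\eta\le1\),
\[
   \Ex\min(s_{i,i+k},\eta)-\Ex\min(s_{r-k,r},\eta)\le C\sqrt\eta\,\delta(M).
\]
\end{proposition}

\begin{proof}
First let \(N\) be simple of rank \(k+1\), with \(\tau_1(N)\le1/(4k)\). Put \(\psi(x):=\min(1,\eta x)\). For a random flag of \(N\),
\[
   \Phi(N)\,\Ex\bigl[\min(s_{0k},\eta)-\min(s_{1,k+1},\eta)\bigr]
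   =\sum_H\psi(\Phi(H))-\sum_z\psi(\Phi(N/z)).
\]
If \(z\notin H\), then \(\Phi(N/z)\ge\Phi(H)\). So \eqref{eq:Weisner} gives
\[
   \sum_z\psi(\Phi(N/z))\ge\sum_z\sum_{H\not\ni z}\frac{\mu(H)}{\mu(N)}\psi(\Phi(H))
   =\sum_H\Bigl(1-\frac{m(H)}{\mu(N)}\Bigr)\psi(\Phi(H)).
\]
Since \(k\ge3\), a flag of \(H\) is determined by two of its panels. Hence \(\Phi(H)\le\Pi(H)^2\) and \(\psi(\Phi(H))\le\sqrt\eta\,\Pi(H)\). Lemma~\ref{lem:double-counting} now bounds the expectation above by \(C\sqrt\eta\,\delta(N)\).

Apply this to the simplification of \(N=M_{j,j+k+1}\) whenever \(\tau_1(N)\le1/(4r)\). By Lemma~\ref{lem:regularity}(iv), the complementary event has probability at most \(8r\delta(M)\), and on it we use the trivial bound \(\eta\). With \eqref{eq:tau-monotone}, we obtain
\[
   \Ex\min(s_{j,j+k},\eta)-\Ex\min(s_{j+1,j+k+1},\eta)\le C\sqrt\eta\,\delta(M).
\]
Now sum over \(i\le j<r-k\).
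\end{proof}

\section{The Miyaoka--Yau inequality}\label{sec:MY}

\subsection{Matroids with large rank two contractions}

The number \(1/\tau_d(M)\) is a weighted average of the numbers of points in the rank two contractions of \(M\). We first prove the inequality when this average is large.

\begin{theorem}[Lower bound by the defect]\label{thm:thick}
For every \(r\ge3\) there is \(\epsilon_r>0\) such that every matroid of rank \(r\) with \(\tau_d(M)\le\epsilon_r\) satisfies
\[
   Y(M)\ge c\,\Phi(M)\,\delta(M).
\]
\end{theorem}

\begin{proof}
We use induction on \(r\), and write \(\Phi,\delta,\tau_i\) for the invariants of \(M\). Let \(\theta>0\) be smaller than \(1/(4r)\) and than \(\epsilon_3,\ldots,\epsilon_{r-1}\). It will be fixed in Step~3. All constants below are independent of \(\theta\). By Proposition~\ref{prop:commutator},
\[
   Y(M)=\sum_{k=2}^{d}Y^{(k)},
   \qquad
   Y^{(k)}:=(R_kv_{r-k}-v_{r-k}P_k)(M).
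\]
In Steps 1--3 we assume that \(\tau_1\le\theta^2\). Then \(1/Q\le2\theta^2\) by Lemma~\ref{lem:regularity}(i).

\smallskip\noindent
\emph{Step 1: an estimate for monomials.}
Use the exchange coupling at \(k\). Let \(2\le j\le k\), and put
\[
   \sigma:=\min(s_{k-j,k},2\theta),\qquad\sigma':=s'_{k-j,k}.
\]
Then \(\sigma'\le t_d(\F')\le2\theta^2\) and \(\sigma'\le\sigma\), and \(\Ex(\sigma-\sigma')\le r\delta\) by \eqref{eq:L1}.

Let \(w\) be a product of at least one and at most \(r\) variables \(s_{il}\), each with \(l-i\ge2\) and with \(l\le k\) or \(i\ge k\). Let \(w'\) be the corresponding product of the \(s'_{il}\). Then
\[
\begin{aligned}
   |\sigma w-\sigma'w'|
   &\le(\sigma-\sigma')w+\sigma'|w-w'|\\
   &\le2\theta^2(\sigma-\sigma')+2\theta\,(w-2\theta^2)_++2\theta^2|w-w'| .
\end{aligned}
\]
We have \(w\le t_i\) for some \(i\). So Lemma~\ref{lem:regularity}(iii) and \eqref{eq:L1} give
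\begin{equation}\label{eq:monomial}
   \Ex\,|\sigma w-\sigma'w'|\le C\theta\delta .
\end{equation}
If \(j\ge3\), Proposition~\ref{prop:improved} also gives
\begin{equation}\label{eq:single}
   0\le\Ex(\sigma-\sigma')\le C\sqrt\theta\,\delta .
\end{equation}

\smallskip\noindent
\emph{Step 2: the terms with \(k\ge3\).}
Call a flat \(F\) of rank \(k\) \emph{good} if \(\tau_1(M|F)\le\theta\). For good \(F\), the induction hypothesis and \eqref{eq:tau-monotone} give \(R(F)\ge P(F)\). For all other \(F\) we have \(R(F)\ge0\), by Proposition~\ref{prop:R}. Let \(\chi\) be the indicator of the event that \(F_k\) is good. Since \(v\ge0\),
\[
   Y^{(k)}\ge\Phi\,\Ex\bigl[\chi f(s)-f(s')\bigr],
\]
where \(f\) is the polynomial attached to \(P_kv_{r-k}\) by Lemma~\ref{lem:words} and \eqref{eq:word-expectation}. Each monomial of \(f\) is \(s_{k-j,k}\) or \(s_{k-j,k}\,w\), with \(j\ge2\) and \(w\) as in Step~1. The monomial \(s_{k-2,k}\) has positive coefficient.

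We have \(|f(s')|\le C\theta^2\), and \(\Prob(\chi=0)\le2\delta/\theta\) by Lemma~\ref{lem:regularity}(iv). So the event \(\chi=0\) contributes at least \(-C\theta\delta\) to the expectation.

If \(\chi=1\), then Lemma~\ref{lem:regularity}(i), applied to \(M|F_k\), gives \(s_{k-j,k}\le t_{k-1}\le2\theta\). Thus \(s_{k-j,k}=\sigma\) on this event. The monomial \(s_{k-2,k}\) contributes a nonnegative amount, and all other monomials are controlled by \eqref{eq:monomial} and \eqref{eq:single}. Therefore
\[
   Y^{(k)}\ge-C\sqrt\theta\,\Phi\delta\qquad(k\ge3).
\]

\smallskip\noindent
\emph{Step 3: the term with \(k=2\).}
Let \(g\) be the polynomial in the variables \(s_{il}\), \(i\ge2\), attached to \(v_{r-2}\). Its constant term is positive. Since \(R_2=P_2=2\mathsf S_2\), we have, with \(j=k=2\),
\[
   \frac{Y^{(2)}}{2\Phi}
   =\Ex\bigl[(t_1-\sigma)\,g(s)\bigr]+\Ex\bigl[\sigma g(s)-\sigma'g(s')\bigr].
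\]
The variable \(t_1-\sigma\) is nonnegative and depends only on \(F_2\). By \eqref{eq:v-bounds} and the bound \(t_d\le2\theta^2\),
\[
   \Ex[g(s)\mid F_2]=\frac{v(M/F_2)}{\Phi(M/F_2)}\ge\frac1{(r-3)!}-C\theta^2 .
\]
For small \(\theta\), the first expectation is therefore at least \(c\,\Ex(t_1-\sigma)\). By \eqref{eq:monomial}, the second is at least \(c\,\Ex(\sigma-\sigma')-C\theta\delta\). Since \(\Ex(t_1-\sigma')=\delta\), we get \(Y^{(2)}\ge(c-C\theta)\Phi\delta\).

Combining this with Step~2 gives \(Y(M)\ge(c-C\sqrt\theta)\Phi\delta\). Fix \(\theta\) so small that the coefficient is positive. This proves the theorem when \(\tau_1\le\theta^2\).

\smallskip\noindent
\emph{Step 4: the case \(\tau_1>\theta^2\).}
Lemma~\ref{lem:words} gives \((vP)(M)\le C\Psi(M)\). By Proposition~\ref{prop:R} and \eqref{eq:v-bounds},
\[
   Y(M)\ge2(\mathsf S_2v_{r-2})(M)-C\Psi(M)
   \ge\Phi\Bigl(\frac{2\tau_1}{(r-3)!}-C\tau_d\Bigr).
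\]
Choose \(\epsilon_r\) with \(C\epsilon_r\le\theta^2/(r-3)!\). Then \(Y(M)\ge\Phi\tau_1/(r-3)!\ge\Phi\delta/(r-3)!\).
\end{proof}

\subsection{Nondegenerate matroids}

\begin{lemma}[Nondegeneracy]\label{lem:nondegenerate}
Fix \(r\ge2\). For every \(\epsilon>0\) there is \(n\) such that every matroid of rank \(r\) that is not \(n\)-degenerate has \(\tau_d\le\epsilon\).
\end{lemma}

\begin{proof}
Consider a sequence of matroids of rank \(r\) whose \(n\)-th member is not \(n\)-degenerate. It is enough to show that \(\tau_d\to0\) along a subsequence. We omit the index.

In a set of rank \(k\ge2\), choose a maximal subset on which the matroid is uniform of rank \(k\). If this subset has bounded size, then the original set is covered by boundedly many flats of rank \(k-1\). By induction on the rank, after passing to a subsequence we can write
\[
   E=X_1\cup\cdots\cup X_m
\]
with \(m\) fixed, where each \(X_i\) either has rank one or contains a spanning uniform restriction with \(q\) elements, and \(q\to\infty\).

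Put \(\zeta:=\sum_i\alpha_{X_i}\). If \(X_i\) has rank one, then \(\alpha_{X_i}=0\). Otherwise, a flat not containing \(X_i\) contains at most \(d\) of the \(q\) chosen elements. Summing \(\alpha_{X_i}=\sum_{F\ni e,\,F\not\supseteq X_i}x_F\) over these elements \(e\) gives
\begin{equation}\label{eq:zeta-small}
   q\,\zeta\le md\,(\alpha+\beta).
\end{equation}

Truncate repeatedly at the sets \(X_i\) until all of them have rank one. The resulting matroid has at most \(m\) points. They are flats of \(M\) that cover \(E\). By \eqref{eq:trunc-flat}, their dimensions in \(M\) sum to the number of truncations. For \(n\ge m\) this number must be \(d\), so \eqref{eq:trunc-degree} gives \(\int_M\zeta^d\ge1\).

We now use a reverse Khovanskii--Teissier argument; compare \cite{LX}. For \(0\le j\le d-1\), put
\[
   y_j:=\int_M\alpha\,\zeta^j\beta^{d-1-j},
   \qquad
   z_j:=\int_M\zeta^{j+1}\beta^{d-1-j}.
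\]
Since \(\beta=\sum_F(1-|F|/|E|)x_F\) dominates a positive multiple of \(\zeta\), all \(z_j\) are positive. For \(j\le d-2\), the form \(\int_M\xi\xi'\zeta^j\beta^{d-2-j}\) takes the value \(z_{j+1}>0\) on \(\zeta\), so it is negative semidefinite on \(\zeta^\perp\). The classes \(\alpha\) and \(\beta\) have nonnegative squares. The Cauchy--Schwarz inequality for their components in \(\zeta^\perp\) gives
\[
   y_jz_{j+1}\le2\,y_{j+1}z_j .
\]
Also \(y_{d-1}\le m^{d-1}\) and \(z_{d-1}\ge1\). Together with \eqref{eq:zeta-small}, this gives
\[
   y_0\le(2m)^{d-1}z_0\le\frac{(2m)^{d-1}md}{q}\bigl(y_0+\mu(M)\bigr).
\]
Hence \(y_0/\mu(M)\to0\).

The truncation of \(M\) at \(E\) has M\"obius invariant \(y_0\), by \eqref{eq:trunc-degree}, and it has \(\Psi(M)\) flags. By \eqref{eq:mu-Phi}, \(\tau_d\le d!\,y_0/\mu(M)\to0\).
\end{proof}

\begin{theorem}[Miyaoka--Yau inequality]\label{thm:nondegenerate}
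For every \(d\ge2\) there are \(n_d\) and \(\gamma_d>0\) such that every simple matroid \(M\) of rank \(d+1\) that is not \(n_d\)-degenerate satisfies \(\Delta(M)\ge\gamma_d(W_d-W_1)\ge0\). Moreover, \(\Delta(M)=0\) if and only if \(M\) is a projective geometry.
\end{theorem}

\begin{proof}
The inequalities follow from Lemma~\ref{lem:nondegenerate}, Theorem~\ref{thm:thick} and Lemma~\ref{lem:resistance}. We may take \(n_d\ge2\), and then \(M\) is connected. If \(\Delta(M)=0\), then \(W_d=W_1\), so \(M\) is modular by \cite{Greene}. A simple connected modular matroid of rank at least three is a projective geometry \cite[Section~6.9]{Oxley}. The converse was noted after \eqref{eq:commutator-bound}.
\end{proof}

\section{Degenerate matroids and large characteristic}\label{sec:fibers}

\subsection{An asymptotic product formula}

Let \(E=X_1\sqcup\cdots\sqcup X_m\) be a partition into nonempty sets. Put \(d_i:=\dim X_i\). For \(J\subseteq[m]\), put
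\[
   X_J:=\bigcup_{j\in J}X_j,\qquad f(J):=\rk(X_J)-\sum_{j\in J}d_j .
\]
The function \(f\) is submodular. We call the partition \emph{admissible} if \(f(J)\ge1\) for all nonempty \(J\). In that case we can truncate \(d_i\) times at each \(X_i\). We call the result \(\bM\) the \emph{fiber}. In the realizable case, it describes the general fiber of the map from the arrangement complement of \(M\) to the product of the complements of the \(M|X_i\).

By \eqref{eq:trunc-rank},
\begin{equation}\label{eq:fiber-rank}
   \brk(X_I)=\min_{J\supseteq I}f(J).
\end{equation}
Thus \(\bM\) has rank \(\bar r=r-\sum_id_i\), and each \(X_i\) has rank one in \(\bM\). Every flat of \(\bM\) has the form \(X_I\), and its rank is \(f(I)\). Since \(\sum_{F\supseteq X_i}x_F=\alpha\) in \(\A(\bM)\), equation \eqref{eq:trunc-flat} shows that \(\bar K\) is the logarithmic canonical class of \(\bM\).

If \(M\) is connected, so is \(\bM\). To see this, suppose that \(\brk(X_I)+\brk(X_{[m]\setminus I})=\bar r\), and let \(J\) and \(J'\) attain the two minima in \eqref{eq:fiber-rank}. Submodularity gives \(f(J\cap J')\le0\). So \(J=I\) and \(J'=[m]\setminus I\), and \(X_I\) is a separator of \(M\).

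The next statement is an asymptotic matroid analogue of Kawamata's product inequality for volumes \cite{Kawamata}. For an admissible partition, set
\[
   V:=\prod_iv(X_i),\qquad
   \Err:=\sum_i\Psi(X_i)\prod_{j\ne i}\Phi(X_j),\qquad
   \nu:=\#\{i:d_i>0\}.
\]

\begin{proposition}[Product formula]\label{prop:product}
There is a constant \(C\), depending only on \(r\) and \(m\), such that
\begin{align*}
   |v(M)-v(\bM)V|&\le C\Err,\\
   a(M)&\le a(\bM)V+C\Err,\\
   b(M)&\ge\bigl(b(\bM)+\nu\,v(\bM)\bigr)V-C\Err .
\end{align*}
\end{proposition}

\begin{proof}
In this proof, constants may depend on \(m\).

\smallskip\noindent
\emph{Step 1: powers of \(K\).}
We claim that, for every matroid and every \(j\le d\),
\begin{equation}\label{eq:K-power}
   K^j\le C\,\Phi_j(M)\,\alpha^j .
\end{equation}
To multiply the monomial of a chain by \(K\), use \eqref{eq:recursion} with a basis that contains a basis of each flat of the chain. Then \(h_F=0\) on the chain, so the product is a combination of squarefree monomials with coefficients in \([0,r]\). Hence \(K^j\le C\sum x_{G_1}\cdots x_{G_j}\), where the sum is over all chains \(G_1\subsetneq\cdots\subsetneq G_j\) of proper flats.

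For each such chain there is an initial segment \(L_1\subset\cdots\subset L_j\) of a flag with \(L_i\subseteq G_i\) and \(L_i\not\subseteq G_{i-1}\), where \(G_0=\emptyset\). For a fixed segment, the sum of the monomials of these chains is at most \(\alpha^j\). This follows by induction on \(j\): multiply each monomial of length \(j-1\) by \(\alpha=\sum_{F\ni e}x_F\) with \(e\notin G_{j-1}\), choosing \(e\in L_j\) whenever possible. This proves \eqref{eq:K-power}.

\smallskip\noindent
\emph{Step 2: the upper bounds.}
Choose a basis \(B_i\) of each \(X_i\), and put \(E_0:=\bigcup_iB_i\). Submodularity gives
\[
   \rk(F)\le\rk(F\cap E_0)+\sum_i\bigl(\rk(F\cap X_i)-\rk(F\cap B_i)\bigr).
\]
Since \(K_{B_i}=0\), this says that \(K\le K_{E_0}+\sum_iK_{X_i}\). All these classes are nef. So for \(\xi\in\{1,\alpha\}\),
\[
   \int_M\xi e^K\le\int_M\xi\,e^{K_{E_0}}\prod_i\ \sum_{j_i=0}^{d_i}\frac{K_{X_i}^{j_i}}{j_i!}.
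\]
We have \(K_{X_i}^{d_i}/d_i!=v(X_i)\,\alpha_{X_i}^{d_i}\). Also \(K_{E_0}\) and \(K\) have the same image in \(\A(\bM)\). By \eqref{eq:trunc-degree}, the term with all \(j_i=d_i\) equals \(V\int_{\bM}\bar\xi e^{\bar K}\).

In each other term, apply \eqref{eq:K-power} to every \(M|X_i\) and to \(M|E_0\), which has bounded size. A product of classes \(\alpha_S\) has degree at most one, and \(\Phi_{j_i}(X_i)\le\Psi(X_i)\) when \(j_i<d_i\). So each such term is at most \(C\Err\). This proves the upper bounds for \(v\) and \(a\).

We prove the two lower bounds by induction on \(r\). They are clear for \(r=1\). Fix a basis \(B\) of \(M\). We estimate \(v_F\) for two disjoint families of flats.

\smallskip\noindent
\emph{Step 3: flats of the fiber.}
Let \(F=X_I\) be a proper flat of \(\bM\). The partition \((X_i)_{i\in I}\) of \(M|F\) is admissible. Its fiber is \(\bM|F\), because for a subset of \(I\), every minimizer in \eqref{eq:fiber-rank} is contained in \(I\).

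If \(J\) is nonempty and disjoint from \(I\), then \(f(I\cup J)>f(I)\). Hence each \(X_j\) with \(j\notin I\) keeps its rank in \(M/F\), so that \((M/F)|X_j=M|X_j\). For the same reason, these sets form an admissible partition of \(M/F\), with fiber \(\bM/F\). The induction hypothesis gives
\begin{equation}\label{eq:horizontal}
   v_F\ge v(\bM|F)\,v(\bM/F)\,V-C\Err .
\end{equation}

\smallskip\noindent
\emph{Step 4: flats of the parts.}
Fix \(i\) with \(d_i>0\), and put \(N:=M|X_i\). For \(J\not\ni i\) and a flat \(G\) of \(N\), set
\[
   \phi_J(G):=\rk(G\cup X_J)-\rk(G).
\]
This is a nonincreasing function of \(G\). Consider the families of flats
\[
   \{G:e\in G\}\quad(e\in B\cap X_i),
   \qquad
   \{G:\phi_J(G)=\phi_J(X_i)\}\quad(\phi_J\text{ nonconstant}).
\]
Each family is closed upward and omits \(\emptyset\). By submodularity, a flat outside a family is covered by at most one of its members. Call a proper flat of \(N\) \emph{general} if it lies in none of these families.

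Fix one family, and count the flags of \(N\) according to the first index \(l\) for which \(F_l\) is a member. There are at most \(\Psi(N)\) flags with \(l=d_i\). For smaller \(l\), replacing \(F_l\) by another flat between its neighbors gives an injection into the flags with index \(l+1\). So at most \(d_i\Psi(N)\) flags pass through a proper member. By \eqref{eq:v-bounds},
\begin{equation}\label{eq:special}
   \sum_{G\text{ not general}}v(N|G)\,v(N/G)\le C\,\Psi(N).
\end{equation}

Let \(G\) be general. For \(j\ne i\), admissibility gives \(\phi_{\{j\}}(X_i)\ge\rk(X_j)-1\), and so \(\phi_{\{j\}}(G)=\rk(X_j)\). Thus \(G\) is a flat of \(M\), and \((M/G)|X_j=M|X_j\).

Let \(f_G\) be the function attached to the induced partition of \(M/G\). If \(i\in J\), or if \(\phi_J\) is constant, then \(f_G(J)=f(J)\). In the remaining case, \(\phi_J(G)>\phi_J(X_i)\) gives
\[
   f(J\cup\{i\})\le f_G(J)\le f(J).
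\]
So the induced partition is admissible. By \eqref{eq:fiber-rank}, its fiber has the same lattice of flats as \(\bM\). The induction hypothesis gives
\begin{equation}\label{eq:vertical}
   v_G\ge v(\bM)\,v(N|G)\,v(N/G)\prod_{j\ne i}v(X_j)-C\,\Phi(G)\,\Err_G,
\end{equation}
where \(\Err_G\) is the error term of \(M/G\). Concatenating chains shows that \(\sum_G\Phi(G)\Err_G\le r\Err\).

\smallskip\noindent
\emph{Step 5: summation.}
Sum over all proper flats \(G\) of \(N\). By \eqref{eq:K} and Proposition~\ref{prop:R},
\[
   \sum_G\rk(G)\,v(N|G)v(N/G)\ge d_i\,v(N),
   \qquad
   \sum_Gv(N|G)v(N/G)\ge b(N)\ge v(N).
\]
By \eqref{eq:special}, restricting these sums to general \(G\) loses at most \(C\Psi(N)\). A general \(G\) misses \(B\), so \(h_G=\rk(G)\). For the flats of the fiber we have \(\sum h_Fx_F=\bar K\) in \(\A(\bM)\). Substituting \eqref{eq:horizontal} and \eqref{eq:vertical} into \eqref{eq:recursion}, and discarding all other flats, gives
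\[
   (r-1)\,v(M)\ge\Bigl(\bar r-1+\sum_id_i\Bigr)v(\bM)V-C\Err
   =(r-1)\,v(\bM)V-C\Err .
\]
Substituting the same estimates into \(b(M)=\sum_{F\not\ni e}v_F\), with \(e\in B\), gives the lower bound for \(b(M)\).
\end{proof}

\subsection{Finiteness of minimal exceptions}

\begin{theorem}[Finiteness]\label{thm:finite}
Up to isomorphism, there are at most finitely many minimal exceptional matroids of each rank.
\end{theorem}

\begin{proof}
Suppose that there is an infinite sequence of them of rank \(r\), pairwise nonisomorphic. Consider all subsequences, together with partitions of the ground sets into a fixed number of parts \(X_1,\ldots,X_m\) of fixed dimensions \(d_1,\ldots,d_m\). Choose these data so that \(\sum_id_i\) is as small as possible. The trivial partition shows that \(\sum_id_i\le d\).

Minimality has two consequences. First, the partitions are eventually admissible, since merging the parts in a set \(J\) with \(f(J)\le0\) would lower the sum. Second, if \(d_i>0\), then for every \(n\) the matroid \(M|X_i\) is eventually not \(n\)-degenerate. Lemma~\ref{lem:nondegenerate} gives \(\Psi(X_i)/\Phi(X_i)\to0\). By \eqref{eq:v-bounds}, \(V\) is eventually positive and \(\Err/V\to0\).

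If \(\sum_id_i=d\), then \(M\) itself is eventually not \(n_d\)-degenerate. This contradicts Theorem~\ref{thm:nondegenerate}. Hence \(\bar r\ge2\). The matroids are simple and their sizes tend to infinity, so \(\nu\ge1\). Thus \(\bM\) is obtained from \(M\) by at least one principal truncation, and \(Y(\bM)\ge0\). (For \(\bar r=2\) we have \(Y(\bM)=0\).) By \eqref{eq:PRY},
\[
   b(\bM)-a(\bM)\ge\Bigl(2-\frac2{\bar r}\Bigr)v(\bM)\ge v(\bM).
\]
Proposition~\ref{prop:product} now gives
\[
\begin{aligned}
   Y(M)&=r\bigl(b(M)-a(M)\bigr)-2(r-1)\,v(M)\\
   &\ge\bigl(r(1+\nu)-2(r-1)\bigr)v(\bM)V-C\Err
   \ \ge\ 2\,v(\bM)V-C\Err .
\end{aligned}
\]
The fiber is connected, so \(v(\bM)\ge1/d!\) by Lemma~\ref{lem:connected}. Therefore \(Y(M)>0\) eventually, a contradiction.
\end{proof}

\subsection{Consequences for hyperplane arrangements}

If \(M\) is realized over a field, with wonderful model \(W\) and boundary \(D\), then \(T^{\log}_{M,\G}\) is the class of \(T_W(-\log D)\) \cite[Section~3.2]{Cheng}. So \eqref{eq:TY} for \((W,D)\) is the inequality \(\Delta(M)\ge0\).

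\begin{lemma}[The complex case]\label{lem:complex}
If \(M\) is connected, has rank at least three, and is realizable over \(\mathbb C\), then \(\Delta(M)>0\).
\end{lemma}

\begin{proof}
Assume that \(M\) is simple. Let \(l_e\) be the defining linear forms, let \(W\) be the maximal wonderful model, and put \(U:=W\setminus D\). The logarithmic \(d\)-forms attached to the bases of \(M\) generate \(K_W+D\), and they vanish nowhere on \(U\). Since \(M\) is connected, any two elements \(e,e'\) are exchanged by some pair of adjacent bases. The ratio of the corresponding forms is a constant multiple of \(l_e/l_{e'}\). Hence these forms define a morphism that embeds \(U\). So \(K_W+D\) is nef, big, and ample modulo \(D\).

By the theorem of Tian and Yau \cite{TY} stated in \eqref{eq:TY}, we have \(\Delta(M)\ge0\). If equality holds, then \(U=\Gamma\backslash\mathbb B^d\) for a torsion-free discrete group \(\Gamma\subset\mathrm{PU}(d,1)\). The volume is finite by the Ahlfors--Schwarz lemma, so \(\Gamma\) is a lattice.

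The meridians of the \(d\) boundary divisors of a flag commute. Their classes in \(H_1(U;\Z)=\Z^E/\Z(1,\ldots,1)\) are the indicator vectors of the flats, which are linearly independent. Thus \(\Gamma\) contains a subgroup \(\Z^d\) that injects into \(H_1(U;\mathbb Q)\).

Since \(d\ge2\), this subgroup stabilizes a cusp. A subgroup of finite index in it therefore lies in a group \(\Gamma_0\subset\Gamma\) that is a lattice in the Heisenberg group of dimension \(2d-1\). An isotropic subgroup of the symplectic lattice \(\Z^{2d-2}\) has rank at most \(d-1\). So our subgroup contains a nontrivial central element of \(\Gamma_0\). A power of this element is a product of commutators, and so it vanishes in \(H_1(U;\mathbb Q)\). This is a contradiction.
\end{proof}

\begin{corollary}[Large characteristic]\label{cor:charp}
For every \(d\ge2\) there is \(p_d\) with the following property. Let \(M\) be the matroid of an essential hyperplane arrangement in \(\PP^d\) over a field of characteristic \(p>p_d\). Then \(\Delta(M)\ge0\). Equality holds if and only if the arrangement is decomposable, or is projectively equivalent to the arrangement of all \(\mathbb F_q\)-rational hyperplanes for a power \(q\) of \(p\).
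\end{corollary}

\begin{proof}
We choose \(p_1\le p_2\le\cdots\) inductively, starting with \(p_1=1\), so that no exceptional matroid of rank at most \(d+1\) is realizable in characteristic \(p>p_d\).

Let \(M\) be exceptional of rank \(d+1\) and realizable in characteristic \(p>p_{d-1}\). Its iterated principal truncations are realizable in the same characteristic and have smaller rank. So they satisfy \(\Delta\ge0\), and \(M\) is minimal. By Theorem~\ref{thm:finite}, there are finitely many such \(M\). By Lemma~\ref{lem:complex}, none is realizable over \(\mathbb C\). A matroid that is realizable in infinitely many characteristics is realizable over \(\mathbb C\) \cite[Section~6.8]{Oxley}. Hence these matroids occur in only finitely many characteristics, and we take \(p_d\) larger than all of them.

For \(p>p_d\) it follows that \(\Delta(M)>0\) unless \(M\) is disconnected or a projective geometry, and in those two cases \(\Delta(M)=0\). Finally, a finite projective geometry of rank at least three that is realized over a field is, in suitable coordinates, the projective space over a finite subfield.
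\end{proof}

\end{document}
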